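\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\im}{\operatorname{Im}}

\title{Invariant $G_2$-instantons on $\R^4\times S^3$ and Nahm's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We treat the three main results of Lotay and Oliveira on
$SU(2)^2$-invariant $G_2$-instantons by elementary means, reducing the
problem to a regular initial value problem of Nahm type. Their bubbling theorem
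and their existence theorem for the BGGG metric are proved in full. Their
uniqueness theorem for the Bryant--Salamon metric is false as stated. We give
explicit counterexamples and a complete classification, under a weaker symmetry
assumption, which shows that uniqueness holds once the curvature is required to
decay.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns $G_2$-instantons with gauge group $SU(2)$ on
$X=\R^4\times S^3$ which are invariant under $K=SU(2)^2$. Their systematic study
was begun by Lotay and Oliveira \cite{LO18}. Our purpose is to obtain the main
results of that paper from short calculations with ordinary differential
equations, and to correct one of them.

\subsection[\texorpdfstring{$G_2$}{G2}-instantons]{{\boldmath $G_2$}-instantons}

A connection $A$ over a $G_2$-manifold $(X,\varphi)$ is a $G_2$-instanton when
$F_A\wedge *\varphi=0$. This says that $F_A$ lies in
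$\Lambda^2_{14}\cong\mathfrak g_2$, the orthogonal complement of
$\Lambda^2_7=\{\iota_v\varphi\}$ (see \cite{Joy00}):
\begin{equation}\label{eq:inst}
\langle F_A,\iota_v\varphi\rangle=0\quad\text{for all }v\in TX.
\end{equation}
Interest in these connections comes largely from the proposal of
Donaldson--Thomas \cite{DT98} to count them, and from Tian's analysis
\cite{Tia00} of how they degenerate.

We consider two explicit holonomy $G_2$ metrics on $X$: that of Bryant--Salamon
(BS) \cite{BS89} and that of Brandhuber--Gomis--Gubser--Gukov (BGGG)
\cite{BGGG01}. In both, the singular orbit $S=\{0\}\times S^3$ of $K$ is
associative. Clarke \cite{Cla14} found a family $A^{x_1}$ of $G_2$-instantons
for the BS metric. It lives on $P_1=X\times SU(2)$, the product bundle with $K$
acting on the base only. Lotay and Oliveira studied the uniqueness and the limit
of this family, and produced examples for the BGGG metric.

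Since then Stein--Turner have classified the $SU(2)^3$-invariant instantons with
quadratic curvature decay for the BS metric \cite{ST23}. They have also
classified the bounded $K\times U(1)$-invariant solutions on $P_1$ for a family
of metrics containing the BGGG metric \cite{ST24}, which goes further than
Theorem \ref{thm:BGGG} below. Alonso \cite{Alo23} treated coclosed
$G_2$-structures. Near $S$, all of these works rely on the method of
\cite{LO18}. One lists the invariant connections by Wang's theorem, finds their
admissible Taylor expansions by the technique of Eschenburg--Wang \cite{EW00},
and applies Malgrange's theorem on singular initial value problems \cite{Mal74}.

\subsection{Summary}

In \S\ref{sec:eq} we show that none of these three tools is needed on $P_1$. A
differential inequality forces half of the components of an invariant instanton
to vanish. The other half, suitably rescaled, solve an equation which is regular
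at $S$. For the BS metric this is Nahm's equation, which we solve in
\S\ref{sec:BS}. Besides $K$, the BS structure has a third $SU(2)$ of symmetries,
and this contains the $U(1)$ which also preserves the BGGG structure.

\begin{theorem}\label{thm:BS}
Up to gauge transformations and the third $SU(2)$, the irreducible $K$-invariant
$G_2$-instantons on $P_1$ for the BS metric are exactly the connections
$A^{\kappa,\sigma}$ in \eqref{eq:family}, with $\kappa\geq0$ and $\sigma>0$. All
of these are $K\times U(1)$-invariant and have bounded curvature. The curvature
tends to zero at infinity if and only if $\kappa=0$.

In particular, an irreducible $K$-invariant $G_2$-instanton on $P_1$ whose
curvature tends to zero is gauge equivalent to one of Clarke's.
\end{theorem}

\noindent Theorems 1 and 7 of \cite{LO18} (we use the arXiv numbering) assert the
last conclusion for $K\times U(1)$-invariant instantons with no hypothesis on the
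curvature, and the assertion is repeated in \cite{LO20}. \emph{In that form it is
false}: every $A^{\kappa,\sigma}$ with $\kappa>0$ is a counterexample. Remark
\ref{rem:gap} locates the missing case. We know of no earlier record of this
correction.

The next result is \cite[Theorem 2]{LO18}, in the precise form of Theorem 6 and
Corollary 2 there. We write points of $X=\HH\times S^3$ as $(p,q)$ and use the
norm $|\xi|^2=-\operatorname{tr}\xi^2$ on $\su(2)$.

\begin{theorem}\label{thm:bubble}
There is a smooth $G_2$-instanton $A^{\lim}$ for the BS metric such that Clarke's
instantons behave as follows when $x_1\to+\infty$.
\begin{itemize}
\item[(a)] Fix $\lambda>0$ and let $\delta=\sqrt{2\lambda/x_1}$. For each
$q\in S^3$, the pullback of $A^{x_1}$ by $p\mapsto(\delta p,q)$ converges, with
all derivatives on compact subsets of $\R^4$, to the basic anti-self-dual
instanton $\lambda\im(\bar p\,dp)/(1+\lambda|p|^2)$.
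\item[(b)] $A^{x_1}\to A^{\lim}$ with all derivatives on compact subsets of
$X\setminus S$.
\item[(c)] The function $|F_{A^{x_1}}|^2-|F_{A^{\lim}}|^2$ is integrable for each
$x_1>0$, and it converges to $8\pi^2\delta_S$ when tested against continuous
functions of compact support.
\end{itemize}
\end{theorem}

\noindent The proof of (c) in \cite{LO18} expands the energy difference as a sum of
rational functions and estimates their integrals in turn. We use instead that the
energy density is an exact derivative, so the constant $8\pi^2$ appears as a
boundary term.

In \S\ref{sec:BGGG} we prove \cite[Theorem 3]{LO18}, in the precise form of
Theorem 9 and Corollary 3 there. Our parameters $(\alpha,\beta)$ are their
$(2f_1^+,2g_1^+)$.

\begin{theorem}\label{thm:BGGG}
For the BGGG metric, the moduli space of irreducible $K\times U(1)$-invariant
$G_2$-instantons on $P_1$ is parametrized by a subset of
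$\{(\alpha,\beta)\in\R^2:\beta>0\}$. This subset contains every point with
$\alpha\geq1+\beta>1$, and hence the unbounded open set
$U=\{\alpha>1+\beta>1\}$. Furthermore:
\begin{itemize}
\item[(a)] the instantons with $\alpha\geq1+\beta>1$ have quadratically decaying
curvature;
\item[(b)] the holonomy around the circle at infinity, $\Hol_\infty:U\to U(1)$, is
surjective, even when restricted to any fixed value of $\beta$.
\end{itemize}
\end{theorem}

\noindent We use no result of \cite{LO18}, but we owe several things to it. We keep
its coframe, and the variable $s$ and rescaling \eqref{eq:N} come from the proofs
of its Theorems 7 and 8. The barrier in \S\ref{sec:BGGG} is a factor of the
quadratic one in the proof of its Theorem 9. The hyperbolic solutions of Nahm's
equations are classical (see \cite{Kro90} for the general theory on a half-line),
and Lemma \ref{lem:energy} is an instance of the usual Chern--Weil formula for the
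energy of an instanton, as in \cite{Tia00}.

\section[The \texorpdfstring{$SU(2)^2$}{SU(2)xSU(2)}-invariant equations]
{The {\boldmath $SU(2)^2$}-invariant equations}\label{sec:eq}

We first fix coordinates and recall the two metrics. We then write out
\eqref{eq:inst} for invariant connections and determine which solutions are smooth
along $S$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\subsection[The two \texorpdfstring{$G_2$}{G2}-manifolds]
{The two {\boldmath $G_2$}-manifolds}

Identify $SU(2)$ with the unit quaternions, and let $T_1,T_2,T_3$ be the standard
imaginary units, so that $[T_j,T_k]=2T_i$ and $|T_i|^2=2$. The group $K$ acts on
$X$ by $(g_1,g_2)\cdot(p,q)=(g_1p,g_1q\bar g_2)$. We identify $X\setminus S$ with
$\R^+\times K$ by
\[
(p,q)=(tg_1,\,g_1\bar g_2),\qquad t=|p|.
\]
Let $T_i^\pm=(T_i,\pm T_i)$ be left-invariant vector fields on $K$, with dual
coframe $\eta_i^\pm$, and set
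$\theta^\pm=\sum T_i\otimes\eta_i^\pm=\frac12(\bar g_1dg_1\pm\bar g_2dg_2)$.
Differentiating $q=g_1\bar g_2$ gives
\begin{equation}\label{eq:theta}
\theta^-=\tfrac12\,\bar g_1\,dq\,\bar q\,g_1,\qquad
t^2\theta^+=\im(\bar p\,dp)-\tfrac12\,\bar p\,dq\,\bar q\,p .
\end{equation}
So the 1-forms $t^2\eta_i^+$ are smooth on all of $X$. So are the vector fields
$T_i^+=(pT_i,0)$, which generate the third $SU(2)$-action $R_g(p,q)=(pg,q)$. This
action commutes with $K$, and $R_g^*\theta^\pm=\bar g\,\theta^\pm g$. By $U(1)$ we
mean the subgroup generated by $T_1^+$.

Both $G_2$-structures have the form
\begin{equation}\label{eq:phi}
\varphi=dt\wedge\sum_i f^i\wedge e^i+f^1\wedge f^2\wedge f^3
-\sum_i e^j\wedge e^k\wedge f^i,
\end{equation}
where $dt$, $e^i=2A_i(t)\eta_i^+$ and $f^i=2B_i(t)\eta_i^-$ are orthonormal, with
dual frame $\partial_t,e_i,f_i$. We give $A_i,B_i$ in terms of a coordinate
$s\in[0,\infty)$, related to $t$ by $ds=A_1dt$. A dot denotes $d/dt$ and a prime
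$d/ds$.

For the \emph{BS metric}, $s=(r^2-1)/6$ with $r\geq1$, and
\begin{equation}\label{eq:BS}
A_i^2=\frac{r^2-r^{-1}}{9},\quad B_i=\frac r{\sqrt3};\qquad\text{hence}\quad
\dot A_1=\frac12\Big(1-\frac{A_1^2}{B_1^2}\Big),\quad \dot B_1=\frac{A_1}{B_1}.
\end{equation}
Here every $R_g$ preserves $\varphi$.

For the \emph{BGGG metric}, $s=r-\frac94$ with $r\geq\frac94$, and
\begin{equation}\label{eq:BGGG}
\begin{gathered}
A_1^2=\frac{(r-\frac94)(r+\frac94)}{(r-\frac34)(r+\frac34)},\qquad
A_2^2=A_3^2=\frac{(r-\frac94)(r+\frac34)}{3},\\
B_1=\frac{2r}{3},\qquad B_2^2=B_3^2=\frac{(r-\frac34)(r+\frac94)}{3}.
\end{gathered}
\end{equation}
Here $U(1)$ preserves $\varphi$.

In both cases $A_i^2/s$ and $B_i$ are smooth and positive on $[0,\infty)$. At
$s=0$ the former equal $1$ and the latter have a common value $b$. Integrating
$dt=ds/A_1$ shows that $t/(2\sqrt s)$ is smooth in $s$ and equals $1$ at $s=0$.
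Consequently
\begin{equation}\label{eq:near}
\frac{4s}{t^2}\ \text{ and }\ \frac{2A_i}{t}\ \text{ are smooth functions of
$t^2=|p|^2$, equal to $1$ at $t=0$.}
\end{equation}

\subsection{The invariant ODEs}

Let $A$ be a smooth $K$-invariant connection on $P_1$. Parallel transport along the
rays $\tau\mapsto(\tau p,q)$ extends the product trivialization over $S$ to a smooth
$K$-invariant trivialization over $X$. In this radial gauge $A(\partial_t)=0$, so
\[
A=\sum_i a_i^+(t)\otimes\eta_i^++a_i^-(t)\otimes\eta_i^-,\qquad a_i^\pm(t)\in\su(2).
\]
For left-invariant fields $V,W$ on $K$ we have $F_A(V,W)=[A(V),A(W)]-A([V,W])$.
Also $[T_j^\pm,T_k^\pm]=2T_i^+$ and $[T_j^\pm,T_k^\mp]=2T_i^-$. Contracting
\eqref{eq:phi} with $f_i$, $e_i$ and $\partial_t$ turns \eqref{eq:inst} into
\begin{align*}
F_A(\partial_t,e_i)&=F_A(f_j,f_k)-F_A(e_j,e_k),\\
F_A(\partial_t,f_i)&=F_A(e_j,f_k)+F_A(f_j,e_k),
\end{align*}
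and $\sum F_A(e_i,f_i)=0$. Written out term by term, these equations are
\begin{align}
\frac{\dot a_i^+}{2A_i}&=\frac{[a_j^-,a_k^-]-2a_i^+}{4B_jB_k}
-\frac{[a_j^+,a_k^+]-2a_i^+}{4A_jA_k},\label{eq:plus}\\
\frac{\dot a_i^-}{2B_i}&=\frac{[a_j^+,a_k^-]-2a_i^-}{4A_jB_k}
+\frac{[a_j^-,a_k^+]-2a_i^-}{4B_jA_k},\label{eq:minus}
\end{align}
and $\sum[a_i^+,a_i^-]/(A_iB_i)=0$. If $a^-=0$, only \eqref{eq:plus} remains. On
substituting
\begin{equation}\label{eq:N}
A=\sum_i A_1A_i\,N_i(s)\otimes\eta_i^+
\end{equation}
it becomes
\begin{equation}\label{eq:Nahm}
N_i'=H_iN_i-\tfrac12[N_j,N_k],
\end{equation}
where
\[
H_i=\frac{A_i}{A_1}\Big(\frac1{A_jA_k}-\frac1{B_jB_k}\Big)-(\log A_1A_i)'.
\]
For the BS metric, \eqref{eq:BS} gives $H_i=A_1^{-2}-B_1^{-2}-2\dot A_1A_1^{-2}=0$,
so \eqref{eq:Nahm} is Nahm's equation. For the BGGG metric, \eqref{eq:BGGG} gives
$A_2^{-2}-B_2^{-2}=(\log A_1^2)'$, so $H_1=0$. It also gives
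\begin{gather*}
\frac1{A_1^2}=1+\frac1{r-\frac94}-\frac1{r+\frac94},\qquad
\frac{A_2}{A_1B_1B_2}=\frac1{2r}+\frac1{r+\frac94},\\
(\log A_1A_2)'=\frac1{r-\frac94}+\frac1{2(r+\frac94)}-\frac1{2(r-\frac34)}.
\end{gather*}
Therefore $H_2=H_3=H$, where
\begin{equation}\label{eq:H}
H=1-\frac5{2(r+\frac94)}-\frac1{2r}+\frac1{2(r-\frac34)}<1 .
\end{equation}
The inequality holds because $r+\frac94\leq3(r-\frac34)$. For both metrics,
\eqref{eq:Nahm} has no singularity at $s=0$.

\subsection{Initial conditions}

\begin{proposition}\label{prop:red}
For either metric, the smooth $K$-invariant $G_2$-instantons on $P_1$ in radial
gauge are exactly the connections \eqref{eq:N} for which $N=(N_1,N_2,N_3)$ solves
\eqref{eq:Nahm} on $[0,\infty)$. Two of them are gauge equivalent if and only if
their initial triples $N(0)$ are conjugate. If the $N_i(0)$ generate $\su(2)$, the
instanton is irreducible.
\end{proposition}

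\begin{proof}
Let $A$ be such an instanton. The function $a_i^+=A(T_i^+)$ is smooth on $X$,
depends only on $|p|$ and vanishes at $p=0$, so it is $O(t^2)$. The functions
$a_i^-$ are bounded near $S$, because $|T_i^-|=2B_i$ is.

Equation \eqref{eq:minus} is linear in $a^-=(a_1^-,a_2^-,a_3^-)$. By \eqref{eq:near}
it has the form
\[
t\,\dot a^-=\big(-4+o(1)\big)a^-\qquad\text{as }t\to0,
\]
where $o(1)$ is a matrix. Thus $t|a^-|^2$ is non-increasing for small $t$. It tends
to $0$ as $t\to0$, so it vanishes for small $t$. By linearity $a^-\equiv0$.

Hence $N_i=a_i^+/(A_1A_i)$ solves \eqref{eq:Nahm} for $s>0$ and is bounded near
$s=0$. Its derivative is then bounded too, so $N$ extends to a solution on
$[0,\infty)$. Conversely, for any such solution, \eqref{eq:N} is a combination of
the smooth forms $t^2\eta_i^+$ with coefficients $A_1A_iN_i/t^2$, and these are
smooth on $X$ by \eqref{eq:near}.

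Finally, let $t\to0$ in $F_A(e_j,e_k)=([a_j^+,a_k^+]-2a_i^+)/(4A_jA_k)$ along the ray
$(t,1)$. We find that the curvature at $(0,1)\in X$, evaluated on the vectors
$T_j,T_k\in\HH$, is $-\frac12N_i(0)$. So the conjugacy class of $N(0)$ is a gauge
invariant, and the $N_i(0)$ lie in the holonomy algebra. Conjugate initial values
give conjugate solutions of \eqref{eq:Nahm}, which completes the proof.
\end{proof}

\noindent If $N(0)$ has the form $N_i(0)=n_i(0)T_i$, then $N_i=n_iT_i$ for all $s$,
by uniqueness. In that case put $a_i=A_1A_in_i$ and
\begin{equation}\label{eq:curv}
u_i=\frac{a_ja_k-a_i}{2A_jA_k},\qquad v_i=-\frac{a_i}{2B_jB_k}.
\end{equation}
The only nonzero components of the curvature are then $F_A(e_j,e_k)=u_iT_i$,
$F_A(f_j,f_k)=v_iT_i$ and $F_A(\partial_t,e_i)=(v_i-u_i)T_i$. If also $n_2=n_3$, then
$R_g^*A=\bar gAg$ for $g\in U(1)$, so $A$ is $K\times U(1)$-invariant.

\section[\texorpdfstring{$G_2$}{G2}-instantons for the BS metric]
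{{\boldmath $G_2$}-instantons for the BS metric}\label{sec:BS}

In this section $A_i=A_1$, $B_i=B_1$ and $H_i=0$. We classify the solutions and then
study the limit of Clarke's family.

\subsection{Solutions and their properties}

For $\kappa\geq0$ and $\sigma>0$ define
\begin{equation}\label{eq:family}
A^{\kappa,\sigma}=A_1^2\Big(\kappa\coth\big(\kappa(s+\sigma)\big)\,T_1\otimes\eta_1^+
+\frac{\kappa\,(T_2\otimes\eta_2^++T_3\otimes\eta_3^+)}
{\sinh\big(\kappa(s+\sigma)\big)}\Big).
\end{equation}
For $\kappa=0$ we take the limit, $A^{0,\sigma}=A_1^2\theta^+/(s+\sigma)$. As
$2s=B_1^2-\frac13$, this is Clarke's instanton
\[
A^{x_1}=\frac{2x_1A_1^2}{1+x_1(B_1^2-\frac13)}\,\theta^+,\qquad x_1=\frac1{2\sigma}.
\]

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Regard $N(0)$ as a real $3\times3$ matrix. Constant gauge transformations multiply it
by arbitrary rotations on one side, and the maps $R_g$ do so on the other. By the
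singular value decomposition we may assume $N_i=n_iT_i$, with
\begin{equation}\label{eq:order}
n_1\geq n_2\geq|n_3|
\end{equation}
at $s=0$. Equation \eqref{eq:Nahm} now reads $n_i'=-n_jn_k$, and so
\[
(n_1-n_2)'=n_3(n_1-n_2),\qquad (n_2\pm n_3)'=\mp n_1(n_2\pm n_3).
\]
Thus \eqref{eq:order} holds for all $s$. The function $d=n_2-n_3$ then satisfies
$0\leq d\leq2n_1$, whence $d'=n_1d\geq d^2/2$. This forces blow-up at finite $s$ unless
$d\equiv0$. We conclude that $n_2=n_3\geq0$ and
\[
n_1'=-n_2^2,\qquad n_2'=-n_1n_2.
\]
If $n_2(0)=0$, then $n_2\equiv0$ and $A$ is abelian. Otherwise set
$\kappa=\sqrt{n_1(0)^2-n_2(0)^2}$, and choose $\sigma>0$ with
$\kappa/\sinh(\kappa\sigma)=n_2(0)$. The functions $\kappa\coth(\kappa(s+\sigma))$ and
$\kappa/\sinh(\kappa(s+\sigma))$ solve this system on $[0,\infty)$ and have the same
initial values as $n_1,n_2$. So $A=A^{\kappa,\sigma}$. Conversely, by Proposition
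\ref{prop:red} every $A^{\kappa,\sigma}$ is a smooth irreducible instanton, and it is
$U(1)$-invariant as $n_2=n_3$.

At infinity $A_1$, $B_1$ and $\sqrt s$ are comparable to $t$. If $\kappa=0$, the $a_i$
are bounded, so $|F_A|=O(t^{-2})$ by \eqref{eq:curv}. If $\kappa>0$, then $a_1=O(t^2)$
and $a_2=a_3$ decays exponentially. The curvature is therefore bounded, but it does not
decay, because
\[
v_1=-\frac{A_1^2}{2B_1^2}\,n_1\longrightarrow-\frac{\kappa}{6}.
\]
Lastly $R_g^*A^{0,\sigma}=\bar gA^{0,\sigma}g$, so for $\kappa=0$ the rotation used above
is itself a gauge transformation.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of \cite[Theorem 7]{LO18} arrives at $F'=c-F^2$, where $F=n_1$ and
$c=n_1^2-n_2^2$. For $c>0$ it lists the constant solutions and those of $\tanh$ type, but
omits those of $\coth$ type. These are the $A^{\kappa,\sigma}$ with $\kappa=\sqrt c$. The
classification of $SU(2)^3$-invariant instantons in \cite[Theorem 4]{LO18} is unaffected,
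since that symmetry forces $|N_1(0)|=|N_2(0)|$ and hence $\kappa=0$.
\end{remark}

\subsection{Compactness}

Write $A^{x_1}=h_\sigma\theta^+$, where $h_\sigma=A_1^2/(s+\sigma)$ and $\sigma=1/(2x_1)$,
and define $A^{\lim}=h_0\theta^+$. This is an instanton on $X\setminus S$, because
$N_i=T_i/s$ solves \eqref{eq:Nahm}. By \eqref{eq:near}, $h_0$ is a smooth function of $t^2$
with value $1$ at $t=0$. By \eqref{eq:theta}, the gauge transformation $g_1=p/|p|$ carries
$A^{\lim}$ to
\[
g_1A^{\lim}\bar g_1-dg_1\,\bar g_1
=\frac{h_0-1}{t^2}\,\im(dp\,\bar p)-\frac{h_0}{2}\,dq\,\bar q ,
\]
which is smooth on $X$. So $A^{\lim}$ extends over $S$. In the new trivialization $K$ acts
on the fibres through $g_1$, so the bundle is the one called $P_{\mathrm{id}}$ in
\cite{LO18}.

\begin{lemma}\label{lem:energy}
Let $A=h(t)\theta^+$ be a $G_2$-instanton on $X\setminus S$, and set
\[
W(t,h)=B_1^3\big(\tfrac32h^2-h^3\big)-\tfrac32A_1^2B_1h^2 .
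\]
Then the energy of $A$ on $\{t_0\leq t\leq t_1\}$ is
$32\pi^4\big[W(t,h(t))\big]_{t_0}^{t_1}$.
\end{lemma}

\begin{proof}
In \eqref{eq:curv} we have $u_i=u=h(h-1)/(2A_1^2)$ and $v_i=v=-h/(2B_1^2)$. Also
$v-u=\dot h/(2A_1)$, by \eqref{eq:plus}. Hence
\[
|F_A|^2=6\big(u^2+v^2+(v-u)^2\big)=12\Big(\frac{\dot h}{2A_1}(v-u)+uv\Big),
\]
that is,
\[
A_1^3B_1^3|F_A|^2=3B_1h\big(B_1^2(1-h)-A_1^2\big)\dot h+3A_1B_1h^2(1-h).
\]
By \eqref{eq:BS}, $\frac d{dt}B_1^3=3A_1B_1$ and $\frac d{dt}(A_1^2B_1)=A_1B_1$. So the
right-hand side is $\dot h\,\partial_hW+\partial_tW$. The coframe $\eta_i^\pm$ gives $K$
the volume $2^{-3}(2\pi^2)^2$, so the orbit at distance $t$ has volume
$32\pi^4A_1^3B_1^3$. Integrating in $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bubble}]
(a) By \eqref{eq:near} we can write $4A_1^2=t^2\mu(t^2)$ and $4s=t^2\nu(t^2)$, with
$\mu,\nu$ smooth and $\mu(0)=\nu(0)=1$. Since $\sigma=\delta^2/(4\lambda)$, formula
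\eqref{eq:theta} shows that the pullback of $A^{x_1}$ is
\[
\frac{\lambda\,\mu(\delta^2|p|^2)\,\im(\bar p\,dp)}{1+\lambda|p|^2\,\nu(\delta^2|p|^2)}.
\]
This is jointly smooth in $(\delta,p)$, and at $\delta=0$ it is the basic instanton.

(b) The function $h_\sigma$ is jointly smooth in $(\sigma,t)$ for $\sigma\geq0$ and $t>0$.

(c) Let $E_\sigma(t)=W(t,h_\sigma(t))$. At $t=0$ we have $h_\sigma=0$ for $\sigma>0$, while
$h_0=1$. Hence $E_\sigma(0)=0$ for $\sigma>0$, while $E_0(0)=b^3/2$. By \eqref{eq:theta} the
metric on $S$ is $b^2|dq|^2$, so $\Vol(S)=2\pi^2b^3$ and
$32\pi^4E_0(0)=8\pi^2\Vol(S)$. Lemma \ref{lem:energy} therefore gives, for all $T>0$,
\begin{equation}\label{eq:energy}
\int_{t\leq T}\big(|F_{A^{x_1}}|^2-|F_{A^{\lim}}|^2\big)\dvol
=8\pi^2\Vol(S)+32\pi^4(E_\sigma-E_0)(T).
\end{equation}
For fixed $T$ the last term tends to $0$ with $\sigma$. So the positive measures
$|F_{A^{x_1}}|^2\dvol$ have distribution functions in $t$ which converge, at every $T>0$,
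to that of $|F_{A^{\lim}}|^2\dvol+8\pi^2\delta_S$. This gives convergence against continuous
compactly supported functions of $t$. All the measures are $K$-invariant, so averaging over
$K$ extends it to arbitrary test functions.

For integrability, fix $\sigma$ and let $r\to\infty$. Both $h_\sigma$ and $h_0$ are
$\frac23+O(r^{-2})$, and $A_1^2/B_1^2=\frac13+O(r^{-3})$. For $h$ between $h_\sigma$ and $h_0$
it follows that
\[
\partial_hW=3B_1^3h\big(1-h-A_1^2/B_1^2\big)=O(r).
\]
Thus $E_\sigma-E_0=O(r^{-1})$. This is a rational function of $r$, so its $r$-derivative is
$O(r^{-2})$ and is absolutely integrable at infinity. By \eqref{eq:energy}, that is the
required integrability.
\end{proof}

\begin{remark}
Letting $T\to\infty$ in \eqref{eq:energy} shows that the total energy difference is exactly
$8\pi^2\Vol(S)$ for every $x_1>0$.
\end{remark}

\section[\texorpdfstring{$G_2$}{G2}-instantons for the BGGG metric]
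{{\boldmath $G_2$}-instantons for the BGGG metric}\label{sec:BGGG}

We now impose the extra $U(1)$-symmetry, which leaves two equations. The only property of the
function $H$ that we need to solve them is the bound \eqref{eq:H}.

\subsection[The \texorpdfstring{$SU(2)^2\times U(1)$}{SU(2)xSU(2)xU(1)}-invariant ODEs]
{The {\boldmath $SU(2)^2\times U(1)$}-invariant ODEs}

Suppose that $A$ is invariant under some lift of $K\times U(1)$ extending the $K$-action on
$P_1$. Then $R_g^*A$ is gauge equivalent to $A$ for $g\in U(1)$. Pulling back by $R_g$ fixes
$N_1$ and rotates the pair $(N_2,N_3)$. By Proposition \ref{prop:red}, the Gram matrix of $N(0)$
is unchanged by these rotations. So the $N_i(0)$ are mutually orthogonal with
$|N_2(0)|=|N_3(0)|$, and after conjugation
\[
N(0)=(\alpha T_1,\beta T_2,\beta T_3),\qquad\beta\geq0 .
\]
It follows that $N=(n_1T_1,n_2T_2,n_2T_3)$, where
\begin{equation}\label{eq:two}
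n_1'=-n_2^2,\qquad n_2'=(H-n_1)n_2,\qquad (n_1,n_2)(0)=(\alpha,\beta).
\end{equation}
Conversely, each solution of \eqref{eq:two} on $[0,\infty)$ gives a $K\times U(1)$-invariant
instanton. It is abelian if $\beta=0$ and irreducible if $\beta>0$. In the latter case the
conjugacy class of $N(0)$ determines $\beta$ and $\det N(0)=\alpha\beta^2$, and hence $\alpha$.
The moduli space in Theorem \ref{thm:BGGG} is therefore the set of $(\alpha,\beta)$ with
$\beta>0$ for which the solution of \eqref{eq:two} exists on $[0,\infty)$.

\subsection{Solutions}

\begin{proof}[Proof of Theorem \ref{thm:BGGG}]
Let $\alpha\geq1+\beta>1$, and consider \eqref{eq:two} on its maximal interval of existence. The
second equation is linear in $n_2$, so $n_2>0$. The function $D=n_1-n_2-1$ satisfies
$D(0)\geq0$ and, by \eqref{eq:H},
\[
D'=n_2(D+1-H)>n_2D .
\]
Hence $D$ is positive for $s>0$, and is then increasing. As $n_1$ decreases, we get
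\[
1<1+n_2\leq n_1\leq\alpha ,
\]
so the solution exists for all $s$. Moreover $n_2'\leq-Dn_2$, which gives
\begin{equation}\label{eq:exp}
n_2(s)\leq\beta\,e^{-D(s_0)(s-s_0)}\qquad\text{for }s\geq s_0\geq0 .
\end{equation}

(a) Taking $s_0=1$ in \eqref{eq:exp} shows that $n_2$ decays exponentially. At infinity
$A_1\to1$, while $A_2$, $B_1$, $B_2$ and $s$ are comparable to $t$. So $a_1=A_1^2n_1$ is bounded
and $a_2=a_3=A_1A_2n_2$ decays exponentially. By \eqref{eq:curv}, $|F_A|=O(t^{-2})$.

(b) On the $U(1)$-orbit $\tau\mapsto(pe^{\tau T_1},q)$, $\tau\in[0,2\pi]$, the connection is
$A_1^2n_1T_1\,d\tau$. Letting $t\to\infty$ gives
\[
\Hol_\infty=\exp(-2\pi n_\infty T_1),\qquad
n_\infty=\lim_{s\to\infty}n_1=\alpha-\int_0^\infty n_2^2\,ds .
\]
With $s_0=0$, \eqref{eq:exp} reads $n_2\leq\beta e^{-(\alpha-\beta-1)s}$. This bound is locally
uniform on $U$, so $n_\infty$ is continuous on $U$ by dominated convergence. Since $n_1-n_2$
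increases, $n_\infty\geq\alpha-\beta$. For fixed $\beta$, the function $n_\infty$ of
$\alpha\in(1+\beta,\infty)$ is thus continuous and tends to $+\infty$. Its image contains a
half-line, and so $\Hol_\infty$ takes every value in $U(1)$.
\end{proof}

\end{document}
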